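\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Zero Energy Bound States of Non-Central Potentials with Slowly Decaying Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The passage of a bound state through zero energy is analysed for potentials that
need not be central and need only decay as $r^{-2-\delta}$, $\delta>0$. The
scattering matrix is shown to be a background, analytic in the detuning, plus one
Breit--Wigner term for each level, uniformly in energy and detuning. The width is
exactly of order $E^{\nu+1/2}$ with an integer $\nu$ that can be read off from
finitely many terms of the zero energy perturbation series. No tail in this class
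can produce a different kind of power. For central forces $\nu$ is the angular
momentum $l$, while an anisotropic perturbation can give any value from $2$ to $l$.
For a central tail $r^{-\beta}$ the critical cross section law $E^{2l-2}$ holds if
$\beta>2l+1$ and fails if $\beta<2l+1$.
\end{abstract}

\maketitle

\section{Introduction}

Experiments with cold atoms can steer a molecular level through the dissociation
threshold and record the scattering on either side of the crossing \cite{chin}.
The forces at work are in general neither central nor of finite range. They have
van der Waals or dipolar tails, and external fields single out a direction. One
would like to know which features of the crossing survive these complications.

Heiss and Nazmitdinov \cite{HN} examined the crossing for a central potential and
angular momentum $l>0$. Two poles of the scattering function meet at $k=0$ like the
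square root of the detuning $\ep$, as they would at an exceptional point. Their
residues vanish in the limit, and at $\ep=0$ the partial cross section changes from
$E^{2l}$ to $E^{2l-2}$. The expansions were worked out for a square well. They were
expected to hold for all central potentials that decay faster than $r^{-2}$ and are
less singular than $r^{-2}$ at the origin.

The present paper treats this class, with an arbitrarily small margin $\delta$ in
the two powers, and drops the spherical symmetry. The main result is one formula
for the scattering matrix that covers the resonance, the zero energy bound state
and the weakly bound state together. It shows that the singular part of the
scattering matrix is insensitive to the decay rate of the potential. It also marks
two limits of the picture in \cite{HN}. A slow tail can hide the singularity in the
cross section, and without spherical symmetry the threshold exponent is no longer
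the angular momentum.

\section{Summary of known facts}

For central forces of short range, the threshold laws and the motion of the poles
are classical \cite{wigner,newton}. For rapidly decaying non-central potentials,
the low energy scattering amplitude at a zero energy bound state was obtained in
\cite{newton77,JK,AGH}. The absorption of an eigenvalue and its conversion into a
resonance were studied in \cite{KS,rauch,GH} for compactly supported or
exponentially decaying potentials. A recent planar counterpart is \cite{CDG}.

The closest earlier work is that of Jensen and Nenciu \cite{JN}. They prove a decay
law in time for a perturbed threshold eigenvalue, with a width proportional to a
half-integer power of $\ep$. They assume that the resolvent has an expansion in
powers of $k$ up to the relevant order and that a certain coefficient does not
vanish. Such expansions need faster decay of the potential at each successive order
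\cite{JK}, and a tail $r^{-2-\delta}$ spoils them at the outset. Slow tails have
been treated by Jost function methods for central potentials \cite{LK,klaus,SSC}.
Without symmetry, full low energy expansions are available for tails that have
complete asymptotic expansions, provided there is no state at zero energy
\cite{sussman}. To our knowledge the width at threshold has not been determined for
general tails and without a non-vanishing hypothesis.

We borrow three ideas. The first is to follow the poles of the scattering matrix in
the coupling constant at fixed energy \cite{weinberg}. The second is the link
between the width of a resonance and the order at which perturbation theory breaks
down, familiar for embedded eigenvalues \cite{howland}. The third is the matching
of solutions in the regions $r\sim1$ and $r\sim1/k$, as used for instance in
\cite{sussman}.

We also need the standard stationary formalism \cite{yafaev}. Let $E=k^2$,
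$H=-\Delta+V$ in three dimensions, and $V_\ep=V-\ep W$. The potentials are real and
satisfy
\begin{equation}\label{class}
|V|+|W|\le C\rho^2,\qquad \rho^2=r^{-2+\delta}(1+r)^{-2\delta},
\end{equation}
for some $0<\delta<1$. No smoothness, sign or asymptotic form is assumed. Wave
functions lie in the space $\X$ with norm $\|\rho u\|_2$, and sources lie in the
space $\Y$ with norm $\|f/\rho\|_2$. They are paired by $(u,f)=\int uf$, without
complex conjugation. Both $V$ and $W$ are bounded from $\X$ to $\Y$.

The free resolvent $R_0(k)$, $\im k\ge0$, has the kernel
$e^{ik|x-y|}/(4\pi|x-y|)$. It is Hilbert--Schmidt from $\Y$ to $\X$ because
$\rho^2\in L^{3/2}$. Since $\rho^2\le r^{-2-\delta}$,
\begin{equation}\label{hoelder}
\|R_0(k)-R_0(k')\|^2\le
C\int |z|^{-1-2\delta}\min(|k-k'|^2,|z|^{-2})\,d^3z=C'|k-k'|^{2\delta}.
\end{equation}
For $k>0$ put $Zf(\omega)=(\sqrt k/4\pi)\int e^{-ik\omega\cdot x}f(x)\,d^3x$, with
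$\omega$ on the unit sphere, and let $Z^\dagger$ be the adjoint. The far field of
$R_0(k)f$, that is the coefficient of $e^{ikr}/r$, is $Zf/\sqrt k$. One has
$Z^\dagger Z=\im R_0(k)$, so (\ref{hoelder}) gives $\|Z\|^2\le Ck^\delta$. The
scattering matrix of $-\Delta+V_\ep$ is
\begin{equation}\label{Sdef}
S(k,\ep)=1-2iZV_\ep D(k,\ep)^{-1}Z^\dagger,\qquad D(k,\ep)=1+R_0(k)V_\ep .
\end{equation}
This formula continues it meromorphically to complex $\ep$.

\section{Analytic treatment}

\subsection{The result}

Let $\N$ be the space of bounded solutions of $H\psi=0$ that vanish at infinity.
By Appendix~A it equals $\ker D(0,0)$, so its dimension $m$ is finite. We assume:

(a) $m\ge1$ and $\N\subset L^2$. Thus there is a zero energy bound state but no
half-bound state.

(b) The perturbation shifts and separates the levels in first order. That is, $\N$
has a real orthonormal basis $\psi^1,\dots,\psi^m$ with
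$(\psi^a,W\psi^b)=w_b\delta_{ab}$, where the $w_b$ are non-zero and distinct.

Degeneracy due to symmetry is allowed. If a real orthogonal projector acting on the
angles commutes with $\Delta$, $V$ and $W$, every step below stays in its range.
Then (a) and (b) are needed only in that sector. In the setting of \cite{HN} the
sector is one partial wave with $l\ge1$, and $W=-V$. Both conditions then hold
automatically at a critical strength, with $m=1$ and $w=\int|\nabla\psi|^2$.

\medskip\noindent{\bf Theorem.} {\it For each $b$ there are an integer
$\nu_b\ge1$, a real function $A_b\ne0$ on the sphere and a real energy
$E_b(\ep)=-w_b\ep\,[1+O(|\ep|^{\delta/2})]$ such that, uniformly for all small
$k>0$ and all small real $\ep$,
\begin{equation}\label{main}
S(k,\ep)=B(k,\ep)-2i\sum_{b=1}^m k^{2\nu_b+1}\,
\frac{|A_b\rangle\langle A_b|+O(k^\delta+|\ep|^{\delta/2})}
{E-E_b(\ep)+i\|A_b\|^2k^{2\nu_b+1}} .
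\end{equation}
The background $B$ is $S$ with its $m$ pole parts in $\ep$ removed. It is
holomorphic in a disc about $\ep=0$ that does not depend on $k$, and
$\|B-1\|\le Ck^\delta$ there. For $w_b\ep>0$ the energy $E_b$ is an eigenvalue of
$-\Delta+V_\ep$, and
\begin{equation}\label{bound}
E_b(\ep)=P_b(\ep)+(-1)^{\nu_b}\|A_b\|^2(w_b\ep)^{\nu_b+1/2}
+O(|\ep|^{\nu_b+(1+\delta)/2})
\end{equation}
with a real polynomial $P_b$ of degree at most $\nu_b$.}
\medskip

Here $\|A_b\|$ is the $L^2$ norm on the sphere, and the error in the numerator of
(\ref{main}) is measured in the Hilbert--Schmidt norm. For $w_b\ep<0$ the formula
describes a resonance of width $2\|A_b\|^2E_b^{\nu_b+1/2}$. The error is relative,
so the formula remains accurate inside the peak, however narrow that is. The
proof occupies the rest of this section.

\subsection{The perturbation series at zero energy}\label{sec:series}

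Fix $b$ and write $\psi_0=\psi^b$, $w=w_b$. Inserting $\psi=\sum E^j\psi_j$ and
$\ep=\sum_{i\ge1}e_iE^i$ into $(H-\ep W)\psi=E\psi$ gives
\begin{equation}\label{RS}
H\psi_j=g_j,\qquad g_j=\psi_{j-1}+\sum_{i=1}^je_iW\psi_{j-i}.
\end{equation}
The solvability condition is $g_j\perp\N$. For $j=1$ it gives $e_1=-1/w$. If
$j\ge1$ and $\psi_j=O(r^{-2})$, the condition $g_{j+1}\perp\N$ can always be met.
Adding $\psi^a$ to $\psi_j$ changes only $(\psi^a,g_{j+1})$, and does so by
$1-w_a/w$, which is non-zero for $a\ne b$. The choice of $e_{j+1}$ takes care of
$a=b$.

The terms $\psi_j$ decay more and more slowly. We shall see that there is a first
one with a tail of order $r^{-1}$ or $r^{-2}$. The exponent will be $\nu=2j$ in the
first case and $\nu=2j+1$ in the second. The following lemma is proved in
Appendix~A.

\medskip\noindent{\bf Lemma 1.} {\it Let $s\ge1$ be an integer. If $u=o(r^{1-s})$
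and $Hu=O(r^{-s-2-\delta})$ at infinity, then $u=r^{-s}Y+O(r^{-s-\delta})$, where
$Y$ is a spherical harmonic of degree $s-1$ or zero.}
\medskip

Let $\T_s$ consist of the functions $r^{-s}Y$, where $Y$ is a finite sum of real
spherical harmonics of degrees $s-1,s+1,s+3,\dots$. We have
\[
-\Delta(r^{-s}Y_l)=[l(l+1)-s(s-1)]\,r^{-s-2}Y_l .
\]
Hence $-\Delta$ maps $\T_s$ onto $\T_{s+2}$, and its kernel consists of the
multipoles $r^{-s}Y_{s-1}$. In particular no logarithms will arise. Let $\theta(r)$
be a smooth function equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

We say that {\it stage $n$} has been reached if, with $J=\lfloor n/2\rfloor$, there
are bounded real solutions $\psi_0,\dots,\psi_J$ of (\ref{RS}) such that
\begin{equation}\label{stage}
\psi_j=t_j+O(r^{2j-n-1-\delta}),\qquad t_j\in\T_{n+1-2j},\qquad
-\Delta t_j=t_{j-1},\qquad t_{-1}=0 .
\end{equation}
For odd $n$ we also require $g_{J+1}\perp\N$. Lemma~1 with $s=1$, assumption (a)
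and Lemma~1 with $s=2$ show that stage $1$ is reached. They also show that all
elements of $\N$ are $O(r^{-2})$.

Suppose that $t_J=0$ at stage $n$. Then all $t_j$ vanish, and we pass to stage
$n+1$ as follows. For $j=0,\dots,J$ in turn put $s=n+2-2j$. Choose
$\tilde t\in\T_s$ such that $-\Delta\tilde t$ is the new $t_{j-1}$. By (\ref{RS}),
Lemma~1 applies to $\psi_j-\tilde t$, and it supplies the new $t_j$.

If $n$ is even, we now have $\psi_J=O(r^{-2})$ and can impose $g_{J+1}\perp\N$.
This alters $t_J$ only by a dipole.

If $n$ is odd, one more function is needed. Choose $\tilde t\in\T_1$ with
$-\Delta\tilde t=t_J$, and put $g=g_{J+1}-H(\theta\tilde t)$. Then
$|g|\le C\rho^2/(1+r)$, and $g\perp\N$ by Green's formula. The null space of the
transpose of $D(0,0)$ is $V\N$, and $(V\psi,R_0(0)g)=-(\psi,g)=0$ for $\psi\in\N$.
So the Fredholm alternative gives a real solution of $D(0,0)v=R_0(0)g$. It is
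bounded and $O(1/r)$ by Appendix~A. Set $\psi_{J+1}=\theta\tilde t+v$ and apply
Lemma~1 to $v$ with $s=1$.

This process must stop. Otherwise $\psi_0$ would decay faster than every power.
Its Kelvin transform $|x|^{-1}\psi_0(x/|x|^2)$ would then vanish to infinite order
at the origin. The transform solves a Schr\"odinger equation whose potential again
obeys (\ref{class}). For potentials in $L^{3/2}_{\rm loc}$, a solution with a zero
of infinite order vanishes identically \cite{jerison}, which is a contradiction.

We define $\nu$ as the first stage with $t_J\ne0$. From now on $n=\nu$ in
(\ref{stage}). Let $Y^{(j)}$ be the component of degree $\nu-2j$ of the angular
part of $t_j$, and set
\begin{equation}\label{Adef}
A=\sum_{j=0}^J\frac{(-1)^jY^{(j)}}{(2\nu-4j-1)!!},\qquad (-1)!!=1.
\end{equation}
The first non-zero $t_j$ is harmonic, so its $Y^{(j)}$ is not zero. The terms of
(\ref{Adef}) have different degrees, and therefore $A\ne0$. Note also that
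$A(-\omega)=(-1)^\nu A(\omega)$.

\subsection{An approximate outgoing solution}

Let $k\ne0$ be small, with $\im k\ge0$. The truncated series are
\[
\Psi=\sum_{j=0}^JE^j\psi_j,\qquad p=\sum_{i=1}^{\lceil\nu/2\rceil}e_iE^i .
\]
At large distances we use the free outgoing wave
\[
U=k^{\nu+1}\sum_{j=0}^J\frac{i\,h_{\nu-2j}(kr)\,Y^{(j)}}{(2\nu-4j-1)!!},
\]
where $h_l$ is the spherical Hankel function of the first kind. Its far field is
$(-ik)^\nu A$.

The terms of $U$ that are singular at $r=0$ are exactly $\sum_{j\le J}E^jt_j$.
Indeed, their coefficients lie in the same spaces $\T_{\nu+1-2j}$, obey the same
recursion and have the same components $Y^{(j)}$. These data determine them. The
remainder $\Omega=U-\sum_{j\le J}E^jt_j$ is $k^{\nu+1}$ times a power series in
$kr$, so
\begin{equation}\label{Omega}
|\Omega|+r|\nabla\Omega|\le C|k|^{\nu+1}\quad(|k|r\le2),\qquad
(-\Delta-E)\Omega=E^{J+1}t_J .
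\end{equation}
We join the two regions by
\begin{equation}\label{quasi}
u_b=\Psi+\theta(r)\,\Omega-\theta(|k|r)\sum_{j=0}^JE^j(\psi_j-t_j),\qquad
f_b=(H-E-pW)u_b .
\end{equation}
From here on the label $b$ is restored where needed. Since $u_b=U$ for $|k|r\ge2$,
the function $u_b$ is outgoing:
\begin{equation}\label{LS}
u_b=R_0(k)\,(f_b-V_{p_b}u_b).
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\it For all $a$ and $b$,}
\begin{equation}\label{est}
|f_b|\le\frac{C|k|^{\nu_b+1}\rho^2}{1+|k|r},\qquad
|u_b-\psi^b|\le\frac{C|k|^2}{1+|k|r},\qquad
|(\psi^a,f_b)|\le C|k|^{\nu_b+1+\delta}.
\end{equation}

The proof is in Appendix~B. The first bound is the reason why the decay rate does
not matter. The tail of the potential acts only on $\Omega$ and on the outer wave,
and these already carry the small factor $k^{\nu+1}$. Since
$\int\rho^2(1+|k|r)^{-2}d^3x\le C|k|^{\delta-1}$, we obtain
\begin{equation}\label{norms}
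\|f_b\|_\Y\le C\eta_b,\qquad \|u_b-\psi^b\|_\X\le C|k|^{(3+\delta)/2},\qquad
\eta_b=|k|^{\nu_b+(1+\delta)/2}.
\end{equation}

\subsection{Poles in the coupling constant}

The operator $D(0,\ep)$ is invertible for small complex $\ep\ne0$. To see this,
pair a null vector $u$ with $V\psi^a$, which gives $\ep(\psi^a,Wu)=0$. If
normalised null vectors existed for a sequence $\ep\to0$, a subsequence would
converge by compactness to some $\psi\in\N\setminus\{0\}$. Then $(\psi^a,W\psi)=0$
for all $a$, contrary to (b).

Fix $\ep_0>0$ such that $D(0,\ep)$ is invertible for $0<|\ep|\le2\ep_0$, and put
$\ep_*=2\ep_0$. For small $k$ define
\[
R_*=D(k,\ep_*)^{-1}R_0(k),\qquad K(k)=R_*W .
\]
Then $D(k,\ep)=D(k,\ep_*)[1-(\ep-\ep_*)K(k)]$. The poles of $D^{-1}$ in $\ep$ thus
correspond to the eigenvalues $\lambda=1/(\ep-\ep_*)$ of the compact operator $K$.
The operator $R_*$ is symmetric, and so $K$ is symmetric for the form $(u,Wv)$.

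At $k=0$ the only eigenvalue with $|\ep|\le\ep_0$ is $-1/\ep_*$, with eigenspace
$\N$. It is semisimple, because the form is non-degenerate on $\N$. By
(\ref{hoelder}) the Riesz projector $\Pi(k)$ for this region is continuous and has
rank $m$ for small $k$ \cite{kato}.

With $\lambda_b=1/(p_b-\ep_*)$, equation (\ref{LS}) becomes
\begin{equation}\label{Keq}
(K-\lambda_b)u_b=-\lambda_bR_*f_b .
\end{equation}
Hence $\|(1-\Pi)u_b\|_\X\le C\eta_b$, and the $\Pi u_b$ form a basis of the range
of $\Pi$. Their Gram matrix for the form $(u,Wv)$ tends to ${\rm diag}(w_b)$. By
symmetry,
\[
\big(\Pi u_a,W(K-\lambda_b)\Pi u_b\big)=-\lambda_b(K\Pi u_a,f_b)
=O(|k|^{\nu_b+1+\delta}).
\]
In the last step we used $K\Pi u_a=\lambda_a\psi^a+O(|k|^{(3+\delta)/2})$ in $\X$,
together with (\ref{norms}) and the third bound in (\ref{est}).

In this basis $K$ is therefore ${\rm diag}(\lambda_a)$ plus a matrix whose $b$th
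column is $O(|k|^{\nu_b+1+\delta})$. By (b), the $\lambda_a$ are separated by at
least $c|k|^2$ with $c>0$. The Gershgorin discs of the columns are disjoint, so
there are exactly $m$ poles in $|\ep|\le\ep_0$. They are simple, and
\begin{equation}\label{epb}
\ep_b(k)=p_b+O(|k|^{\nu_b+1+\delta})=-E/w_b+O(|k|^{2+\delta}).
\end{equation}
Each $\ep_b$ is holomorphic for $\im k>0$ and continuous up to the real axis, and
$\ep_b(-\bar k)=\overline{\ep_b(k)}$.

Solving the rows $a\ne b$ of the eigenvalue equation gives the exact solution of
$D(k,\ep_b)u=0$ in the form
\begin{equation}\label{exact}
u=\sum_ac_au_a+v,\qquad c_b=1,\qquad c_a=O(|k|^{\nu_b-1+\delta})\ \ (a\ne b),
\qquad \|v\|_\X\le C\eta_b .
\end{equation}
Subtracting the equations (\ref{LS}) we find
\begin{equation}\label{veq}
v=R_0(k)(g-V_{\ep_b}v),\qquad g=-\sum_ac_a\,[f_a-(\ep_b-p_a)Wu_a].
\end{equation}
By (\ref{norms}), (\ref{epb}) and (\ref{exact}), $\|g\|_\Y\le C\eta_b$.

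Now let $k>0$. The far field of $v$ has norm at most
$Ck^{-1/2}\|Z\|\eta_b\le Ck^{\nu_b+\delta}$. The far fields of the $c_au_a$,
$a\ne b$, obey the same bound because $\nu_a\ge1$. So the far field of $u$ is
\begin{equation}\label{far}
F=(-ik)^{\nu_b}[A_b+O(k^\delta)].
\end{equation}
Put $\chi=V_{\ep_b}u$, so that $u=-R_0\chi$ and $Z\chi=-\sqrt kF$. The imaginary
part of $(\bar\chi,u)=-(\bar\chi,R_0\chi)$ reads
$\im\ep_b\int W|u|^2=-k\|F\|^2$. Since $u=\psi^b+O(k^\delta)$ in $\X$, we get
\begin{equation}\label{imep}
w_b\im\ep_b(k)=-\|A_b\|^2k^{2\nu_b+1}[1+O(k^\delta)].
\end{equation}

The left null vector of $D(k,\ep_b)$ is $\chi$, and
$(\chi,\partial_\ep D\,u)=(u,Wu)$. The residue of $D^{-1}$ is therefore
$u\,(\chi,\cdot)/(u,Wu)$. By (\ref{Sdef}), the residue of $S$ has the kernel
$-2ikF(\omega')F(-\omega)/(u,Wu)$. Using (\ref{far}) and the parity of $A_b$, we
arrive at
\begin{align}
S(k,\ep)&=B(k,\ep)-2i\sum_bk^{2\nu_b+1}\,
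\frac{|A_b\rangle\langle A_b|+O(k^\delta)}{w_b\,[\ep-\ep_b(k)]},\label{poles}\\
B(k,\ep)&=\frac1{2\pi i}\oint_{|z|=\ep_0}\frac{S(k,z)}{z-\ep}\,dz .\label{B}
\end{align}
On the circle, $D^{-1}$ is bounded uniformly in $k$. Hence
$\|B-1\|\le C\|Z\|^2\le Ck^\delta$ for $|\ep|\le\ep_0/2$.

\subsection{Dependence on the energy}

To turn (\ref{poles}) into a resonance formula in $E$ we need the increments of
$\ep_b$. Appendix~C shows that, for $k$ and $k'$ on the same ray from the origin,
\begin{equation}\label{lip}
w_b\,[\ep_b(k')-\ep_b(k)]=-(k'^2-k^2)\,[1+O(|k|^\delta+|k'|^\delta)].
\end{equation}
If $w_b\ep<0$, there is consequently a unique small $E_b>0$ with
$\re\ep_b(\sqrt{E_b})=\ep$. If $w_b\ep>0$, there is a unique small $\kappa>0$ with
$\ep_b(i\kappa)=\ep$. The solution $u$ is then square integrable, and
$E_b=-\kappa^2$ is an eigenvalue. For $\ep=0$ put $E_b=0$. In all three cases
$E_b=-w_b\ep[1+O(|\ep|^{\delta/2})]$, and for $k>0$
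\[
w_b\,[\ep-\re\ep_b(k)]=(E-E_b)\,[1+O(k^\delta+|\ep|^{\delta/2})].
\]
This follows from (\ref{lip}) in the first case. In the other two it follows from
(\ref{epb}), since $E$ and $-E_b$ cannot cancel. By (\ref{imep}), the real and
imaginary parts of the denominator in (\ref{poles}) now each agree with those in
(\ref{main}) up to a small relative error. This proves (\ref{main}).

For (\ref{bound}) we drop the label $b$ and consider
$G(k)=w\ep_b(k)+i\|A\|^2k^{2\nu+1}$. By (\ref{imep}) and reflection,
$\im G(t)=O(|t|^{2\nu+1+\delta})$ for real $t$ of either sign. Fix a small $t_0>0$.
By the Schwarz reflection principle,
\[
G(k)-\frac1\pi\int_{-t_0}^{t_0}\frac{\im G(t)}{t-k}\,dt
\]
is holomorphic at $k=0$ and has real Taylor coefficients. Expand $1/(t-k)$ through
order $k^{2\nu+1}$. At $k=i\kappa$ the remainder of the integral is at most
\[
C\kappa^{2\nu+2}\int\frac{|t|^{\delta-1}}{|t|+\kappa}\,dt\le C'\kappa^{2\nu+1+\delta}.
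\]
Since $G(i\kappa)$ is real, the odd coefficients vanish. With real constants $d_j$
we thus have
\begin{equation}\label{kappa}
w\ep_b(i\kappa)=\kappa^2+\sum_{j=2}^\nu d_j\kappa^{2j}
+(-1)^\nu\|A\|^2\kappa^{2\nu+1}+O(\kappa^{2\nu+1+\delta}).
\end{equation}
Solving for $E_b=-\kappa^2$ gives (\ref{bound}) and completes the proof.

As a check, take the $p$-wave of the square well of radius $\pi$ and depth $1+\ep$.
The zero energy state is proportional to $j_1(r)$ inside the well and to
$\pi/r^2$ outside. The two regions contribute $\pi/2$ and $\pi$ to its squared
norm. Hence $w=1/3$, $\nu=1$ and $\|A\|^2=2\pi/3$. At $\ep=0$ the pole term in
(\ref{main}) is $-4\pi ik/3$ to leading order, and (\ref{kappa}) gives
$\kappa=\sqrt{\ep/3}+\pi\ep/9+\dots$. Both agree with Eqs.~(4) and (6) of
\cite{HN}.

\section{Singularity and observable consequences}

Each pole term in (\ref{main}) is of order $k^{2\nu+1}$ for fixed $\ep\ne0$, and of
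order $k^{2\nu-1}$ for $\ep=0$. The background is analytic across $\ep=0$ and
cannot share this discontinuity. In this form the singularity found in \cite{HN}
is present for the whole class (\ref{class}). It remains to see which exponents
occur and when the effect is visible.

\subsection{Which exponents occur}

By Lemma~1 and unique continuation, $\psi_0=r^{-l-1}Y_l+O(r^{-l-1-\delta})$ for a
unique $l\ge1$ and some $Y_l\ne0$. For central $V$ and $\psi_0$ in one partial
wave, $l$ is the angular momentum. The process of Sec.~\ref{sec:series} cannot pass
stage $l$, where $t_0\ne0$. It stops at stage $1$ exactly when $l=1$. Hence
\begin{equation}\label{range}
\nu=1\quad\text{if } l=1,\qquad\qquad 2\le\nu\le l\quad\text{if } l\ge2 .
\end{equation}
If $\nu<l$, then $t_0=0$. The first non-zero $t_j$ is then a multipole of degree
$\nu-2j$ with $j\ge1$. When $V$ and $W$ are both central, no degree below $l$ is
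available. In that case $\nu=l$ and $A=Y_l/(2l-1)!!$.

Every value in (\ref{range}) occurs. Let $V$ be central, with zero energy states of
a single angular momentum $l\ge2$, and let $W$ be axially symmetric. Consider the
sector with azimuthal dependence $\cos\mu\varphi$, where $0\le\mu\le l$, and assume
$w\ne0$. Let $\phi_\mu$ be the regular solution of $H\phi_\mu=0$ of degree $\mu$ in
this sector. It is $O(r^\mu)$ at infinity. We claim that
\begin{equation}\label{axial}
\nu=\min(l,\mu+2),
\end{equation}
unless $\mu\le l-3$ and the integral $(\phi_\mu,W\psi_0)$ vanishes.

The sector contains only degrees $\ge\mu$. So $\nu<l$ implies $\nu-2j\ge\mu$ with
$j\ge1$, which gives the lower bound. For the upper bound only $\mu\le l-3$ needs
an argument. Suppose that $\nu\ge\mu+3$. Then $\psi_1=O(r^{-\mu-2})$, and Green's
formula shows that the integral of $\phi_\mu H\psi_1$ over large balls tends to
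zero. Insert $H\psi_1=\psi_0-W\psi_0/w$. The first term drops out by angular
orthogonality, leaving $(\phi_\mu,W\psi_0)=0$. This proves the claim.

The exceptional $W$ form a hyperplane, since the azimuthal average of
$\phi_\mu\psi_0$ is not identically zero. Thus a generic axial perturbation gives
the $\mu=0$ member of the multiplet a width of order $E^{5/2}$, however large $l$
is. The reason is that the perturbation admixes an $s$-wave with amplitude of order
$\ep\sim E$, and this wave meets no centrifugal barrier.

\subsection{Cross sections}

Suppose now that $|V|+|W|=O(r^{-\beta})$ with $\beta>2$. Take $\delta\le\beta-2$
and define $\X_\beta$ with the weight
$\rho_\beta=\rho\,(1+r)^{-(\beta-2-\delta)/2}$. By (\ref{B}), the background is an
average of non-critical scattering matrices
\begin{equation}\label{born}
S(k,z)=1-2iZV_zZ^\dagger+2iZV_z\,(D^{-1}R_0V_z)\,Z^\dagger,\qquad |z|=\ep_0 .
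\end{equation}
The operator in parentheses is compact on $\X_\beta$ and norm continuous in $k$ and
$z$, including at $k=0$.

Consider first central forces and the partial wave $l$, and let $\beta<2l+3$. For a
normalised harmonic $Y$ we have $Z^\dagger Y=i^l\sqrt k\,j_l(kr)Y$. Its squared
norm in $\X_\beta$ is of exact order $k^{\beta-2}$, and the share of any fixed ball
tends to zero. After normalisation it therefore tends weakly to zero, and the last
term of (\ref{born}) is $o(k^{\beta-2})$. So $B_l$ is given by the Born term up to
$o(k^{\beta-2})$, as in the non-critical theory \cite{LK}, and
$B_l-1=O(k^{\beta-2})$. For $\sigma_l=\pi(2l+1)|S_l-1|^2/k^2$ this has two
consequences.

If $\beta>2l+1$, we may lower $\beta$ into the range $(2l+1,2l+3)$. The background
is then negligible at $\ep=0$, and
\[
\sigma_l\sim4\pi(2l+1)\|A\|^4E^{2l-2}\quad(\ep=0),\qquad\qquad
\sigma_l=o(E^{2l-2})\quad(\ep\ne0).
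\]
If $2<\beta<2l+1$, $r^\beta V\to C_\beta\ne0$ and $W=-V$, the background dominates
for all small $\ep$, zero included:
\[
\sigma_l\sim4\pi(2l+1)\left[(1+\ep)\,C_\beta\int_0^\infty j_l(t)^2\,
t^{2-\beta}dt\right]^2E^{\beta-3}.
\]
The expectation in \cite{HN} is therefore correct for the pole term, but not in
general for the cross section. With a van der Waals tail the change of exponent is
seen for $l=1,2$ and is hidden for $l\ge3$.

For non-central forces the effect survives in the total cross section averaged over
incident directions, $\sigma=\pi\|S-1\|_{\rm HS}^2/k^2$. Let $\beta>3$, so that
$\rho_\beta\in L^2$. Then $Z\rho_\beta/\sqrt k$ converges in Hilbert--Schmidt norm
to an operator whose range is the constant functions. By (\ref{B}) and
(\ref{born}), $B=1-2ik\,a(\ep)P_0+o(k)$, where $P_0$ projects on the $s$-wave and
$a(\ep)$ is holomorphic. The $A_b$ with $\nu_b=1$ are orthogonal to the constants.
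Hence
\[
\lim_{k\to0}\sigma(k,0)-\lim_{\ep\to0}\lim_{k\to0}\sigma(k,\ep)
=4\pi\sum_{\nu_a=\nu_b=1}\langle A_a|A_b\rangle^2 .
\]
The jump is non-zero exactly when some zero energy state has a dipole tail. This
extends the known effect for rapid decay \cite{newton77,JK,AGH} to all $\beta>3$.
The central $p$-wave example above shows that it can fail for every $\beta<3$.

\subsection{Bound and anti-bound states}

The theorem needs no continuation to $\im k<0$, and in general none exists. If $V$
and $W$ decay exponentially, however, $K(k)$ and $Z/\sqrt k$ are holomorphic near
$k=0$ in exponentially weighted spaces. The $\ep_b(k)$ are then Puiseux series
\cite{kato}. They are in fact power series, because their leading terms $-k^2/w_b$
are distinct and so cannot be permuted around $k=0$.

The equation $\ep_b(k)=\ep$ now has two small roots, which are the branches of one
convergent series in $\sqrt\ep$. For $w_b\ep>0$ they are a bound state $i\kappa_+$
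and an anti-bound state $-i\kappa_-$, and (\ref{kappa}) gives
\[
\kappa_+-\kappa_-\sim(-1)^{\nu_b+1}\|A_b\|^2(w_b\ep)^{\nu_b}.
\]
The ordering $\kappa_+>\kappa_-$ found in \cite{HN} for the $p$-wave thus holds for
odd $\nu_b$ and is reversed for even $\nu_b$.

The residue of $S$ in $\ep$ is meromorphic in $k$, and by (\ref{poles}) it has a
zero of order $2\nu_b+1$ at $k=0$. Dividing it by $-\ep_b'(k)\sim2k/w_b$ gives the
residue in $k$ at either root, which is of order $|\ep|^{\nu_b}$. This is the rate
at which the spectroscopic factors of \cite{HN} vanish.

\section{Conclusion}

We have determined the singular part of the scattering matrix near a zero energy
bound state for all potentials in the class (\ref{class}), under assumptions (a)
and (b). One integer $\nu$ and one angular function $A$ per level govern the width
of the resonance, the scattering at the crossing and the first half-integer power
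in the binding energy. Both are obtained from finitely many zero energy equations,
and $A$ never vanishes. The integer equals $l$ for central forces and can be as
small as $2$ for anisotropic ones. Two situations remain open in this class: a
half-bound state in the same symmetry sector, and a degeneracy that is neither due
to symmetry nor lifted in first order.

\section*{Appendix}

\subsection*{A. Pointwise bounds}

If $v\in\X$ solves $v=R_0(k)(g-V_\ep v)$ with bounded $\ep$, then
\begin{equation}\label{point}
\sup\,(1+r)|v|\le C\left[\|v\|_\X+\sup\,(1+r)\rho^{-2}|g|\right]
\end{equation}
uniformly in $k$. To see this, bound the kernel of $R_0(k)$ by $1/(4\pi|x-y|)$. The
term $R_0g$ then has the stated bound. The Schwarz inequality gives
\[
|R_0V_\ep v|\le C\|v\|_\X\,r^{-(1-\delta)/2}(1+r)^{-\delta}.
\]
Each reinsertion into the equation improves the powers at $0$ and at $\infty$ by at
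least $\delta/2$, until the bound $1/(1+r)$ is reached. This takes finitely many
steps. In particular $\ker D(0,0)\subset\N$. The reverse inclusion follows from
Lemma~1 with $s=1$ and Liouville's theorem.

For Lemma~1 we use the multipole expansion. If $u\to0$ and
$\Delta u=O(r^{-\alpha-2})$, where $\alpha>0$ is not an integer, then
\[
u=\sum_{l+1<\alpha}r^{-l-1}Y_l+O(r^{-\alpha}).
\]
This follows by cutting off $u$ inside a ball, writing it as a Newton potential and
expanding $1/|x-y|$ for $|y|<|x|/2$.

Under the hypotheses of the lemma, the multipoles with $l+1\le s-1$ are absent. A
bound $u=O(r^{-\gamma})$ with $\gamma\le s$ gives
$\Delta u=O(r^{-\gamma-2-\delta})$. So the expansion holds for any non-integer
$0<\alpha\le\gamma+\delta$. Starting from $\gamma=s-1$, finitely many steps give
$u=O(r^{-s})$. One more step with $\alpha=s+\delta$ proves the lemma.

Interior estimates on spherical shells turn bounds on a function and its Laplacian
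into bounds on its gradient. In particular (\ref{RS}) and (\ref{stage}) give, for
large $r$,
\begin{equation}\label{grad}
|\psi_j-t_j|+r|\nabla(\psi_j-t_j)|+r^2|\Delta(\psi_j-t_j)|\le Cr^{2j-\nu-1-\delta}.
\end{equation}
This also justifies the uses of Green's formula in the text.

\subsection*{B. Proof of Lemma 2}

Put $L=1/|k|$. By (\ref{RS}),
\[
(H-E-pW)\Psi=-E^{J+1}(\psi_J+W\Phi),\qquad
\Phi=\sum_{i+j>J}e_iE^{i+j-J-1}\psi_j ,
\]
where $i\le\lceil\nu/2\rceil$ and $j\le J$. We have $|\Phi|\le C/(1+r)$ and
$2J+1\ge\nu$.

For $r\le2$ the bound on $f_b$ follows from this identity and (\ref{Omega}). For
$2\le r\le2L$ the first two terms of (\ref{quasi}) contribute
\[
-E^{J+1}(\psi_J-t_J+W\Phi)+V_p\,\Omega .
\]
This is $O(|k|^{\nu+1}r^{-2-\delta})$, because
\[
|k|^{2J+2}r^{2J-\nu-1-\delta}=|k|^{\nu+1}r^{-2-\delta}(|k|r)^{2J+1-\nu}.
\]
On $L\le r\le2L$ the third term contributes $O(|k|^{\nu+3+\delta})$ by
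(\ref{grad}), which is of the same order. For $r\ge2L$ we have $f_b=V_pU$ and
$|U|\le C|k|^\nu/r$. This proves the first bound.

For $r\le2L$ each of the terms $E^j\psi_j$ with $j\ge1$, $\theta\Omega$ and
$\theta(|k|r)E^j(\psi_j-t_j)$ is $O(|k|^2)$. For $r\ge2L$ both $U$ and $\psi_0$ are
$O(|k|/r)$. This proves the second bound.

For the third bound recall that $\psi^a=O(r^{-2})$. By the first bound, the region
$r>L$ contributes $O(|k|^{\nu+2+\delta})$. For $r<L$,
\[
f_b=-E^{J+1}(\psi_J+W\Phi)+H(\theta\Omega)-(E+pW)\theta\Omega .
\]
Since $H\psi^a=0$, Green's formula turns the second term into a surface integral at
$r=L$, which is $O(|k|^{\nu+2})$ by (\ref{Omega}). The third term contributes
$O(|k|^{\nu+3}L)=O(|k|^{\nu+2})$.

For even $\nu$ we have $|E|^{J+1}=|k|^{\nu+2}$ and $\psi_J=O(1/r)$, so the first
term contributes $O(|k|^{\nu+2}\log L)$. For odd $\nu$ we have
$|E|^{J+1}=|k|^{\nu+1}$, and $\psi_J+W\Phi$ equals $g_{J+1}$ up to
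$O(|E|\rho^2/(1+r))$. Now $g_{J+1}=O(r^{-2})$ is orthogonal to $\psi^a$, so the
integral of $\psi^ag_{J+1}$ over $r<L$ is $O(1/L)$. The first term then contributes
$O(|k|^{\nu+2})$. All contributions are $O(|k|^{\nu+1+\delta})$, since $\delta<1$.

\subsection*{C. Proof of (\ref{lip})}

By summation over dyadic intervals it suffices to treat $|k|\le|k'|\le2|k|$. Let
primes mark the quantities belonging to $k'$. From $u=-R_0(k)\chi$ and
$u'=-R_0(k')\chi'$ we obtain the exact identity
\begin{equation}\label{HF}
[\ep_b(k')-\ep_b(k)]\,(u,Wu')=-\frac i{4\pi}\int_k^{k'}dq
\iint\chi(x)\,e^{iq|x-y|}\,\chi'(y)\,d^3x\,d^3y .
\end{equation}

Put $\tilde\psi=\sum c_a\psi^a$. It lies in $\N$ and equals
$\psi^b+O(|k|^\delta)$. In (\ref{veq}) we have $|g|\le C|k|\rho^2/(1+r)$. So
(\ref{point}), (\ref{est}) and (\ref{exact}) give
$|u-\tilde\psi|\le C|k|/(1+r)$. Hence $\chi=V\tilde\psi+\tau$ with
$\|\tau\|_1\le C|k|$.

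The source $V\tilde\psi$ is $O(r^{-4-\delta})$. Its integral vanishes because
$\tilde\psi$ has no $1/r$ tail. Subtracting $e^{iq|y|}$ from the exponential
therefore gives
\[
\Big|\int V\tilde\psi(x)\,e^{iq|x-y|}d^3x\Big|\le C|q| .
\]
The terms of the double integral in (\ref{HF}) that contain $\tau$ or $\tau'$ are
thus $O(|k|^2)$.

In the remaining term write $e^{iqt}=1+iqt+\xi(t)$, where
$|\xi'(t)|\le2|q|^{1+\delta}t^\delta$. The constant $1$ contributes nothing. For
the same reason $\xi(|x-y|)$ may be replaced by
$\xi(|x-y|)-\xi(|x|)-\xi(|y|)$. For $|y|\le|x|$ this expression is bounded by
$C|q|^{1+\delta}|x|^\delta|y|$, and symmetrically for $|x|\le|y|$. These bounds are
integrable against the two sources. The double integral is therefore
$iq\,[M+O(|k|^\delta)]$, with the constant
\[
M=\iint V\psi^b(x)\,|x-y|\,V\psi^b(y)\,d^3x\,d^3y .
\]
Since $(u,Wu')=w_b+O(|k|^\delta)$, equation (\ref{HF}) becomes
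\[
w_b\,[\ep_b(k')-\ep_b(k)]=(k'^2-k^2)\,[M/8\pi+O(|k|^\delta)].
\]
Taking $k'=2k$ and comparing with (\ref{epb}) gives $M=-8\pi$. This proves
(\ref{lip}).

\end{document}
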